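\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\Mis}{\mathfrak M}
\newcommand{\sol}{\mathfrak S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Vanishing discount for local perturbations]
{On the vanishing discount limit for local perturbations of periodic
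Hamiltonians: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a continuous Hamiltonian on $\R^d\times\R^d$, convex and coercive in
the momentum, which agrees with a periodic Hamiltonian $H$ outside a bounded set
of positions. The main example is $G=H-V$ with $V\in C_c(\R^d)$. We prove that
the bounded solutions of $\lambda u+G(x,Du)=c(G)$ converge locally uniformly as
$\lambda\to0^+$. There is no restriction on the dimension, on the sign of the
perturbation or on the dynamics of $H$. The limit is characterized through the
Mather measures of $G$ and through polygonal paths built from the rotation
vectors of the Mather measures of $H$. An example shows that compact support
cannot be replaced by any rate of decay.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the limit, as the discount factor $\lambda>0$ goes
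to zero, of the bounded viscosity solution $u^\lambda_G$ of
\begin{equation}\label{disc}
\lambda u+G(x,Du)=c(G)\qquad\text{in }\R^d .
\end{equation}
The Hamiltonian $G$ is continuous, and convex and coercive in the momentum. For
$x$ outside a ball it coincides with a $\Z^d$-periodic Hamiltonian $H$ having the
same properties. As in the work of Capuzzo Dolcetta and Davini \cite{CDD}, $c(G)$
is the infimum of the levels $a$ at which $G(x,Du)=a$ has a bounded subsolution.

The family $(u^\lambda_G)$ is precompact for local uniform convergence
(Proposition \ref{bounds}), and its cluster points as $\lambda\to0^+$ solve the
critical equation
\begin{equation}\label{crit}
G(x,Du)=c(G)\qquad\text{in }\R^d .
\end{equation}
This equation has many solutions, and the question is whether the cluster point
is unique. We show that it always is.

\begin{mainthm}\label{T1}
Let $d\ge1$, and let $G$ and $H$ satisfy {\rm(H1)--(H3)} of Section
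\ref{s:not}. Then, as $\lambda\to0^+$, the functions $u^\lambda_G$ converge
locally uniformly in $\R^d$ to a solution $u^0_G$ of \eqref{crit}. In particular,
this holds for $G=H-V$ with any $V\in C_c(\R^d)$.
\end{mainthm}

To describe the limit we assume, as we may, that the Hamiltonians are
superlinear. Let $\Mis(G)$ be the possibly empty set of projected Mather measures
of $G$ at level $c(G)$. Let $\sol$ be the family of bounded subsolutions $v$ of
\eqref{crit} such that
\begin{equation}\label{mather}
\int_{\R^d}v\,d\mu\le0\qquad\text{for all }\mu\in\Mis(G).
\end{equation}
One always has $c(G)\ge c(H)$.

\begin{mainthm}\label{T2}
The limit $u^0_G$ is identified as follows.
\begin{itemize}
\item[\bf(I)] If $c(G)>c(H)$, then $u^0_G=\sup_{v\in\sol}v$.
\item[\bf(II)] If $c(G)=c(H)$, then $u^0_G$ is bounded. It is the largest element
of $\sol$ that satisfies the conditions at infinity {\rm(R)} and {\rm(T)} of
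Definition \ref{def:inf}.
\end{itemize}
\end{mainthm}

Condition (R) expresses that a trajectory may \emph{rest} far from the
perturbation, following a Mather measure of $H$ with zero rotation vector.
Condition (T) expresses that it may \emph{travel}. In that case it follows
finitely many ergodic Mather measures of $H$ in turn, each for a time of order
$1/\lambda$, along a polygon of size $1/\lambda$ which may lead back to the
perturbation. Such returns do occur. In the Appendix we give a Tonelli example in
$\R^2$, with $V\ge0$, in which the optimal curves travel a distance of order
$1/\lambda$ and then come back to cross the support of $V$. A second example
shows that, for a mechanical $H$, Theorem \ref{T1} fails for every positive $V$
vanishing at infinity, however fast.

\smallskip
For $G=H$, convergence is the theorem of Davini, Fathi, Iturriaga and Zavidovique
\cite{DFIZ}; it fails without convexity \cite{Z}. In the whole space, Ishii and
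Siconolfi \cite{IS} proved convergence under a hypothesis that prevents the
relevant measures from losing mass at infinity; see also \cite{TZ}. Bardi and
Kouhkouh \cite{BK} treated eikonal equations. The problem studied here was
introduced in \cite{CDD}, where Theorem \ref{T1} is proved for $d=1$ and $G=H-V$.
When $c(H)$ is the minimum of the effective Hamiltonian and $c(G)=c(H)$, that proof
needs a further hypothesis, called (U) there. It is also observed in \cite{CDD}
that case (I) extends to every dimension, so we claim no novelty for that case.

The closest result is due to Davini \cite{D}. In any dimension, he proves
convergence when $V\le0$. He also proves it when $V\ge0$, provided the limit
$u^0_H$ of the periodic problem has zero mean with respect to every Mather measure
of $H$. General nonnegative potentials and potentials that change sign are not
covered there. Theorem \ref{T1} settles both, and removes (U) in dimension one.

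\smallskip
We follow the scheme of \cite{DFIZ}: cluster points satisfy certain constraints,
and every subsolution satisfying them lies below every cluster point. As in
\cite{CDD,D}, we separate the mass that stays near the perturbation from the mass
that escapes. The new work concerns the escaping mass. An excursion which is
optimal for one discount factor has to be reproduced for all much smaller ones.
The copy must avoid the perturbation on its way and must return to an exactly
prescribed point, since an error of one lattice vector can change the cost by a
quantity of order one.

We build the copy by cutting, translating and gluing minimizing curves. This kind
of surgery goes back to Burago \cite{B} and was brought to Hamilton--Jacobi
equations by Tran and Yu \cite{TY}; our cutting tool is a theorem of Stromquist
and Woodall \cite{SW}. The surgery leaves a bounded error in $\Z^d$. The key step,
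Proposition \ref{sym}, shows that this error can be cancelled at arbitrarily
small cost.

\smallskip
Section \ref{s:pre} fixes the notation and recalls known facts. Section
\ref{s:crit} deals with critical values and a priori bounds, and Section
\ref{s:meas} with minimizing measures. Theorems \ref{T1} and \ref{T2} are proved
in Section \ref{s:I} in case (I) and in Section \ref{s:II} in case (II). The two
examples are in the Appendix.

\numberwithin{equation}{section}

\section{Preliminaries}\label{s:pre}

\subsection{Notation and assumptions}\label{s:not}
We write $B_r$ for the open ball of radius $r$ centered at $0$, and $\|\cdot\|$
for the supremum norm. A \emph{curve} is a locally Lipschitz map defined on an
interval. If the interval is compact, $\xi^-$ and $\xi^+$ denote the initial and
final points of the curve $\xi$, and $\xi^+-\xi^-$ is its \emph{displacement}. We
assume:
\begin{itemize}
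\item[(H1)] $G,H\in C(\R^d\times\R^d)$ are convex in $p$, and coercive in $p$
uniformly in $x$;
\item[(H2)] $H$ is $\Z^d$-periodic in $x$;
\item[(H3)] there is $R_0>0$ such that $G(x,p)=H(x,p)$ whenever $|x|\ge R_0$.
\end{itemize}
We abbreviate $c:=c(G)$ and $u^\lambda:=u^\lambda_G$. The functions $u^\lambda$ are
equi-Lipschitz, and so are the subsolutions at any fixed level. Hence adding
$((|p|-k)^+)^2$ to both Hamiltonians, with $k$ large, changes none of $c(G)$,
$c(H)$, $u^\lambda$. We therefore assume that $G$ and $H$ are superlinear.

\subsection{Hamilton--Jacobi equations}
The facts in this subsection and the next are standard; see
\cite{BCD,Ba,DFIZ} and, for their form in $\R^d$, \cite[Section 1]{D}.

Subsolutions of $G(x,Du)=a$ are the Lipschitz functions that satisfy
$G(x,Du)\le a$ almost everywhere. The maximum and the minimum of two subsolutions
are subsolutions. For $F=G,H$, let $L_F$ be the Fenchel transform of $F$ in $p$
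and set
\[
\ell_F(x,q):=L_F(x,-q)+c .
\]
The change of sign lets us run curves forward in time. If $v$ is a subsolution of
\eqref{crit} and $\gamma$ is a curve, then
\[
\delta_v(\gamma;[s,t]):=\int_s^t\ell_G(\gamma,\dot\gamma)\,d\tau
+v(\gamma(t))-v(\gamma(s))\ge0 .
\]
We fix once and for all a periodic solution $w$ of $H(x,Dw)=c(H)$, which exists by
\cite{LPV}, and write $\hat v:=v-w$ for any function $v$. The \emph{excess} of a
curve is
\begin{equation}\label{excess}
E(\gamma;[s,t]):=\int_s^t\ell_H(\gamma,\dot\gamma)\,d\tau
+w(\gamma(t))-w(\gamma(s))\ge(c-c(H))(t-s).
\end{equation}
Since $c\ge c(H)$ by Proposition \ref{sub} below, both $\delta_v$ and $E$ are
nonnegative measures in the time variable. The excess is invariant under integer
translations, and lower semicontinuous under uniform convergence of
equi-Lipschitz curves. A curve with zero excess is called \emph{null}. If
$c=c(H)$, every point is the initial point of a null curve defined on
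$[0,+\infty)$.

\subsection{Discounted equations}
For every curve $\gamma:[0,T]\to\R^d$,
\begin{equation}\label{dpp}
u^\lambda(\gamma^-)\le\int_0^T\e^{-\lambda t}\ell_G(\gamma,\dot\gamma)\,dt
+\e^{-\lambda T}u^\lambda(\gamma^+).
\end{equation}
For every $x$ there is an \emph{optimal} curve $\gamma:[0,+\infty)\to\R^d$, with
$\gamma(0)=x$, for which equality holds for all $T$. There is $\kappa\ge1$,
independent of $x$ and $\lambda$, such that all optimal curves and all null curves
are $\kappa$-Lipschitz.

Integration by parts gives two consequences. If $\gamma$ is optimal and $v$ is a
bounded subsolution of \eqref{crit}, then
\begin{equation}\label{ident}
u^\lambda(x)-v(x)=\int_0^\infty\e^{-\lambda t}
\big(d\delta_v-\lambda v(\gamma)\,dt\big).
\end{equation}
If $\gamma:[0,T]\to\R^d\setminus B_{R_0}$ is any curve, then
\begin{equation}\label{dpp2}
\hat u^\lambda(\gamma^-)\le\int_0^T\e^{-\lambda t}\big(dE-\lambda w(\gamma)\,dt\big)
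+\e^{-\lambda T}\hat u^\lambda(\gamma^+).
\end{equation}

\subsection{Two facts about averages}
We use Carath\'eodory's theorem in the following form. The mean of a bounded Borel
map into $\R^n$ with respect to a probability measure is a convex combination of
$n+1$ of its values, which can be taken on any prescribed set of full measure.

Stromquist and Woodall \cite{SW} proved that, given $n$ nonatomic probability
measures on an interval and $\vartheta\in[0,1]$, there is a union of at most $n$
intervals which has measure $\vartheta$ for each of them. Applying this to the
normalizations of $dt$ and of $(f_j+K)\,dt$, with $K$ large, we obtain:

\begin{lemma}\label{cut}
Let $f\in L^\infty([0,T];\R^n)$ and $\vartheta\in[0,1]$. There is a union $A$ of at
most $n+1$ intervals such that $|A|=\vartheta T$ and
$\int_Af=\vartheta\int_0^Tf$.
\end{lemma}

\section{Critical values}\label{s:crit}

For $G=H-V$ the next proposition is contained in \cite{D}, and so is Proposition
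\ref{bounds} when $V$ has constant sign.

\begin{prop}\label{sub}
We have $c\ge c(H)$, and \eqref{crit} has a bounded subsolution $v_G\le0$.
\end{prop}

\begin{proof}
Let $v$ be a bounded subsolution for $G$ at level $a$. A cluster point of
$v(\cdot+z)$, as $z\in\Z^d$ goes to infinity, is a bounded subsolution for $H$ at
level $a$. Hence $c\ge c(H)$. Letting $a\downarrow c$ and normalizing at the
origin, we get a possibly unbounded subsolution $v_1$ of \eqref{crit}. For $K$
large, $\max\{\min\{v_1,w+K\},w-K\}$ equals $v_1$ in $B_{R_0+1}$. Outside
$\overline B_{R_0}$ it is built from three subsolutions. It is therefore a bounded
subsolution, and we subtract its supremum.
\end{proof}

\begin{prop}\label{bounds}
The functions $u^\lambda$ satisfy $u^\lambda\ge v_G$ and are locally uniformly
bounded. If $c=c(H)$, then $\Lambda:=\sup_{\lambda>0}\|\hat u^\lambda\|$ is finite.
\end{prop}

\begin{proof}
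The lower bound follows from \eqref{ident} with $v=v_G$.

Suppose $c>c(H)$ and put $w_1:=w-\min w+1$. If $u^\lambda>w_1$ on
$\overline B_{R_0}$, then $\max\{u^\lambda,w_1\}$ is a bounded almost everywhere
subsolution for $G$ at level $\max\{c-\lambda,c(H)\}<c$, which is impossible. So
$u^\lambda\le w_1$ somewhere in $\overline B_{R_0}$, and the common Lipschitz bound
gives the claim.

Suppose $c=c(H)$. By \eqref{dpp2}, a null curve
$\xi:[0,T]\to\R^d\setminus B_{R_0}$ satisfies
\begin{equation}\label{nullbound}
u^\lambda(\xi^-)\le\osc w+\e^{-\lambda T}u^\lambda(\xi^+).
\end{equation}
There is a null curve $[0,+\infty)\to\R^d\setminus B_{R_0}$. Indeed, take a null
curve $\xi$ starting at $0$. If it is bounded, translate it. Otherwise, let $s_n$
be the last time at which $|\xi|=R_0$ before $\xi$ first reaches $\partial B_n$,
and take a cluster point of $\xi(s_n+\cdot)$. Letting $T\to\infty$ in
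\eqref{nullbound}, we bound $u^\lambda$ from above at one point, hence on
$\overline B_{R_0}$, uniformly in $\lambda$. For any other point, apply
\eqref{nullbound} to a null curve starting there, stopped if it reaches
$\overline B_{R_0}$.
\end{proof}

\section{Minimizing measures}\label{s:meas}

\subsection{Mather measures}
A finite measure $\tilde\mu$ on $\R^d\times\R^d$ is \emph{closed} if
$\int|q|\,d\tilde\mu<\infty$ and $\int D\varphi(x)\cdot q\,d\tilde\mu=0$ for all
$\varphi\in C^1_c(\R^d)$. By a cutoff, the identity extends to bounded Lipschitz
functions of class $C^1$. The set $\Mis(G)$ consists of the projections on $\R^d$
of the closed probability measures with $\int\ell_G\,d\tilde\mu=0$. Replacing $q$
by $-q$ gives the usual definition.

\begin{lemma}\label{clusterM}
Every cluster point of $(u^\lambda)$ as $\lambda\to0^+$ satisfies \eqref{mather}.
\end{lemma}

\begin{proof}
By mollification, for every $\eps>0$ there is a smooth, bounded, Lipschitz
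$\varphi$ with $\lambda u^\lambda+G(x,D\varphi)\le c+\eps$. Thus
$\lambda u^\lambda(x)\le\ell_G(x,q)+D\varphi(x)\cdot q+\eps$. Integrating, we get
$\int u^\lambda d\mu\le0$ for $\mu\in\Mis(G)$. Since $u^\lambda\ge v_G$, Fatou's
lemma concludes.
\end{proof}

For $H$ we need an ergodic decomposition. As there is no Euler--Lagrange flow, we
work with measures on curves. Assume $c=c(H)$. Let $\Omega$ be the compact
metrizable space of $\kappa$-Lipschitz curves $\R\to\T^d$, with the shift
$\theta_t\omega=\omega(t+\cdot)$. We use the same letter for a curve and for a lift
of it to $\R^d$. The null curves form a closed invariant set $\Omega_0$. Let $\cM$
be the set of shift-invariant probability measures on $\Omega_0$; these play the
role of the Mather measures of $H$. For $\nu\in\cM$ set
\[
\rho(\nu):=\int(\omega(1)-\omega(0))\,d\nu,\qquad
\bar w(\nu):=\int w(\omega(0))\,d\nu .
\]
Let $M(\nu)\subset\R^d$ be the lift of $\{\omega(0):\omega\in\supp\nu\}$. A
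\emph{piece} of $\nu$ is a lift of the restriction of some $\omega\in\supp\nu$ to a
compact interval, possibly a point.

Let $\sigma(y,z)$ be the infimum of the excess of the curves from $y$ to $z$. It is
invariant under integer translations and satisfies the triangle inequality. There
is $C_1$ such that a segment run at unit speed has excess at most $C_1$ times its
length. In particular $0\le\sigma(y,z)\le C_1|y-z|$. We call $\nu\in\cM$
\emph{static} if
\[
\inf_{k\in\Z^d}\sigma(y,z+k)=0\qquad\text{for all }y,z\in M(\nu).
\]
If $\nu$ is ergodic, Birkhoff's theorem gives a curve in $\supp\nu$ all of whose
forward half-orbits are dense in $\supp\nu$. Hence ergodic measures are static.

Finally, we recall the Krylov--Bogolyubov decomposition \cite[Chapter VI]{NS}.
There is a Borel map $\omega\mapsto\nu_\omega\in\cM$, defined on a set of full
measure for every $\mu\in\cM$, such that $\nu_\omega$ is ergodic,
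$\omega\in\supp\nu_\omega$, and $\mu=\int\nu_\omega\,d\mu(\omega)$ for every
$\mu\in\cM$.

\subsection{Discounted measures}\label{s:dm}
Here $c\ge c(H)$ is arbitrary. Fix $v\in\sol$, a point $x$, and a sequence
$\lambda_n\to0^+$ along which $u^{\lambda_n}(x)\to\liminf_{\lambda\to0^+}u^\lambda(x)$.
Let $\gamma_n$ be optimal for $u^{\lambda_n}(x)$. Put
$\delta_n:=\delta_v(\gamma_n;\cdot)$ and, for $I\subset[0,+\infty)$,
\[
W_n(I):=\int_I\e^{-\lambda_nt}\big(d\delta_n-\lambda_nv(\gamma_n)\,dt\big)
\ge-\|v\|\int_I\lambda_n\e^{-\lambda_nt}dt .
\]
By \eqref{ident} and Proposition \ref{bounds}, the integrals
$\int_0^\infty\e^{-\lambda_nt}d\delta_n$ are bounded. In particular,
\begin{equation}\label{defbound}
\sup_n\delta_n([0,B/\lambda_n])<\infty\qquad\text{for every }B>0 .
\end{equation}
Given radii $r_n\to\infty$, a \emph{long excursion} of $\gamma_n$ is a connected
component of $\{t:|\gamma_n(t)|>\sqrt{r_n}\}$ on which $|\gamma_n|$ exceeds $r_n$
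somewhere. For $n$ large, its length is at least $(r_n-\sqrt{r_n})/\kappa$. Let
$O_n$ be the union of the long excursions.

\begin{prop}\label{reduce}
Along a subsequence, one can choose $r_n\to\infty$ with $\lambda_nr_n\to0$ so that,
for every $B>0$,
\[
\liminf_{\lambda\to0^+}u^\lambda(x)-v(x)\ge
\liminf_nW_n\big(O_n\cap[0,B/\lambda_n]\big)-\|v\|\e^{-B}.
\]
\end{prop}

\begin{proof}
As in \cite{DFIZ}, let $\tilde\mu_n$ be the image of
$\lambda_n\e^{-\lambda_nt}dt$ under $t\mapsto(\gamma_n,\dot\gamma_n)$, and let
$\mu_n$ be its projection. Along a subsequence, $\tilde\mu_n$ converges vaguely to
a measure $\tilde\mu$ on $\R^d\times\overline B_\kappa$, with projection $\mu$. For
$\varphi\in C^1_c(\R^d)$, we integrate by parts, using
$\ell_G\,dt=d\delta_n-d(v\circ\gamma_n)$ in the second identity, and get
\[
\int D\varphi\cdot q\,d\tilde\mu_n=O(\lambda_n),\qquad
\int\varphi\,\ell_G\,d\tilde\mu_n=\int v\,D\varphi\cdot q\,d\tilde\mu_n+O(\lambda_n).
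\]
So $\tilde\mu$ is closed. Let $n\to\infty$ in the second identity with
$\varphi=\varphi_1(\cdot/R)$, where $\varphi_1(0)=1$, and then let $R\to\infty$. This
gives $\int\ell_G\,d\tilde\mu=0$. Hence $\mu$ is zero or a multiple of an element of
$\Mis(G)$, and $\int v\,d\mu\le0$.

Choose $r_n\to\infty$ so slowly that $\lambda_nr_n\to0$ and
$\mu_n(\overline B_{r_n})\to\mu(\R^d)$. Let $\mu_n'$ be the image under $\gamma_n$ of
the restriction of $\lambda_n\e^{-\lambda_nt}dt$ to the complement of $O_n$. It lies
between the restrictions of $\mu_n$ to $B_{\sqrt{r_n}}$ and to
$\overline B_{r_n}$, so it converges narrowly to $\mu$. Therefore
\[
\liminf_nW_n([0,+\infty)\setminus O_n)\ge-\int v\,d\mu\ge0 .
\]
The part of $O_n$ beyond $B/\lambda_n$ contributes at least $-\|v\|\e^{-B}$. We
conclude by \eqref{ident}.
\end{proof}

\section{The case $c(G)>c(H)$}\label{s:I}

\begin{theorem}\label{thmI}
If $c>c(H)$, then $u^\lambda\to\sup_{v\in\sol}v$ locally uniformly.
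\end{theorem}

\begin{proof}
Let $u$ be a cluster point. By Lemma \ref{clusterM},
$\min\{u,v_G+K\}\in\sol$ for every $K$. Hence $u\le\sup_{v\in\sol}v$.

Conversely, take $v\in\sol$ and use the notation of Section \ref{s:dm}. If $I$ is
the intersection of a long excursion with $[0,B/\lambda_n]$ and $n$ is large, then
\eqref{excess} gives $\delta_n(I)\ge(c-c(H))|I|-2\|\hat v\|$. By \eqref{defbound},
$|I|$ is bounded independently of $n$. Since the lengths of the long excursions
diverge, at most one of them meets $[0,B/\lambda_n]$ for $n$ large. Thus
$\liminf_nW_n(O_n\cap[0,B/\lambda_n])\ge0$. Proposition \ref{reduce}, with
$B\to\infty$, gives $u(x)\ge v(x)$.
\end{proof}

\section{The case $c(G)=c(H)$}\label{s:II}

Throughout this section, $c=c(H)$.

\subsection{Loops of small excess}
We first construct curves that close up on the torus, reproduce the averages of a
given measure, and essentially stay in a given half-space. Set $K_d:=(d+2)^2+1$.

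\begin{lemma}\label{loop}
Let $\nu\in\cM$ be static and $r>0$. There is a constant $C=C(\nu,r)$ with the
following property. Let $a\in M(\nu)$ and $T>0$, let $\nn$ be a unit vector, and
let $F:\Omega\to\R$ be bounded and Borel. Then there is a curve $\eta$ from $a$ to
$a+k$, with $k\in\Z^d$, made of at most $K_d$ pieces of $\nu$ and of connecting
curves, such that:
\begin{itemize}
\item[(i)] these pieces have total duration $T$ and total displacement
$T\rho(\nu)$, and the integrals of $F(\theta_t\omega)$ over them add up to
$T\int F\,d\nu$;
\item[(ii)] the connecting curves have total duration and total length at most
$C$, and total excess at most $r$; in particular $|k-T\rho(\nu)|\le C$;
\item[(iii)] $\nn\cdot(\eta-a)\ge\min\{0,T\nn\cdot\rho(\nu)\}-C$ along $\eta$.
\end{itemize}
If $\nu$ is ergodic, the connecting curves can be made of further pieces of $\nu$
and of segments whose lengths add up to at most $r$.
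\end{lemma}

\begin{proof}
The map $\omega\mapsto\big(\omega(T)-\omega(0),\int_0^TF(\theta_t\omega)\,dt\big)$
has mean $T\big(\rho(\nu),\int F\,d\nu\big)$. Write this mean as a convex combination
of the values at $d+2$ curves $\omega_j\in\supp\nu$, with weights $\vartheta_j$.
Lemma \ref{cut}, applied to $(\dot\omega_j(t),F(\theta_t\omega_j))$ and
$\vartheta_j$, yields at most $(d+2)^2$ pieces satisfying (i).

Run these pieces in any order, and let $\phi(t)$ be the $\nn$-component of the
displacement accumulated up to time $t\in[0,T]$. Cut at a minimum point $t_0$ of
$\phi$, and run $[t_0,T]$ first and $[0,t_0]$ afterwards. The accumulated
displacement now has $\nn$-component $\phi(t)-\phi(t_0)\ge0$ in the first part, and
$\phi(T)+\phi(t)-\phi(t_0)\ge\phi(T)=T\nn\cdot\rho(\nu)$ in the second.

It remains to join, modulo $\Z^d$, the point $a$ to the first piece, each piece to
the next, and the last piece to $a$. Take a fine finite net in the compact set
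$M(\nu)/\Z^d$. Since $\nu$ is static, we can fix for each ordered pair of net points
a curve of small excess joining them modulo $\Z^d$. If $\nu$ is ergodic, we take a
piece of a dense orbit completed by two short segments. Adding two short segments
to these finitely many curves, we can join any two points of $M(\nu)$ modulo
$\Z^d$, with bounded duration and length, and with excess at most $r/(K_d+1)$. In
the ergodic case we can ask the same bound for the total length of the segments.
This gives (ii), and (iii) follows from (ii) and the ordering of the pieces.
\end{proof}

For $\nu$ ergodic and $y,z\in M(\nu)$, define
\[
d_\nu(y,z):=\inf\Big\{|y-\xi_1^-|+\sum_{j<n}|\xi_j^+-\xi_{j+1}^-|+|\xi_n^+-z|\Big\},
\]
the infimum being over finite sequences $\xi_1,\dots,\xi_n$ of pieces of $\nu$. This
function is invariant under integer translations and satisfies the triangle
inequality. Moreover $d_\nu(y,z)\le|y-z|$, so $d_\nu$ is continuous;
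$d_\nu(\xi^-,\xi^+)=0$ for every piece $\xi$; and $\sigma\le C_1d_\nu$.

The next lemma says that any given loop can be subtracted from a sufficiently long
one.

\begin{lemma}\label{subtract}
Let $\nu$ be ergodic, $a\in M(\nu)$, $r>0$, and $\Delta(k):=d_\nu(a,a+k)$. For every
finite $\mathcal Q\subset\Z^d$ and every sufficiently large $T$, there is $k\in\Z^d$
such that
\[
|k-T\rho(\nu)|\le C(\nu,r),\qquad\Delta(k)\le r,\qquad
\Delta(k-q)\le\Delta(q)+2r\quad\text{for all }q\in\mathcal Q .
\]
\end{lemma}

\begin{proof}
Let $\omega\in\supp\nu$ have dense forward half-orbits. We claim that, for each
$q\in\mathcal Q$ and all large $\Theta$,
\begin{equation}\label{contains}
d_\nu\big(\omega(0),\omega(\Theta)-q\big)<\Delta(q)+r .
\end{equation}
Choose pieces $\xi_1,\dots,\xi_n$ for which the sum defining $d_\nu(a,a+q)$ is less
than $\Delta(q)+r/2$. Given $\eps>0$, by density there are times
\[
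0<\alpha_1\le\beta_1<t_1<\alpha_2\le\beta_2<t_2<\dots<\alpha_n\le\beta_n
\]
and $z_j,p_j\in\Z^d$ such that $\omega(\alpha_j)$, $\omega(\beta_j)$, $\omega(t_j)$
lie within $\eps$ of $\xi_j^-+z_j$, $\xi_j^++z_j$, $a+p_j$, respectively. For $j<n$,
start from $a+p_j$ and use the two pieces $\omega|_{[t_j,\alpha_{j+1}]}$ and
$\omega|_{[\beta_j,t_j]}+z_{j+1}-z_j$, in this order. This shows that
\[
\Delta(z_{j+1}-z_j)\le|\xi_j^+-\xi_{j+1}^-|+4\eps .
\]
Since $\Delta$ is subadditive,
\begin{align*}
d_\nu\big(\omega(\alpha_1),\omega(\beta_n)-q\big)
&\le|\omega(\alpha_1)-a-z_1|+\Delta(z_n-z_1)+|a+z_n+q-\omega(\beta_n)|\\
&<\Delta(q)+r/2+4n\eps .
\end{align*}
Taking $\eps$ small and adding the pieces $\omega|_{[0,\alpha_1]}$ and
$\omega|_{[\beta_n,\Theta]}-q$, we get \eqref{contains} for all $\Theta\ge\beta_n$.

Fix $\Theta$ that works for all $q\in\mathcal Q$. The set $U$ of the curves in
$\supp\nu$ satisfying \eqref{contains} for all $q\in\mathcal Q$ is nonempty and
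relatively open, so $\nu(U)>0$. Apply Lemma \ref{loop} with $F=\mathbf 1_U$ and
$T>K_d\Theta/\nu(U)$. The resulting $k$ has the first two properties. By (i), one
of the pieces of $\eta$ is in $U$ at a time at least $\Theta$ before its end. So
$\eta$ contains a lift $\xi$ of $\omega'|_{[0,\Theta]}$ for some $\omega'\in U$. Hence
\[
\Delta(k-q)\le d_\nu(a,\xi^-)+d_\nu(\xi^-,\xi^+-q)+d_\nu(\xi^+,a+k)\le\Delta(q)+2r .
\qedhere
\]
\end{proof}

\begin{prop}\label{sym}
Let $\nu_1,\dots,\nu_m\in\cM$ be ergodic, and suppose that $\sum_is_i\rho(\nu_i)=0$
for some $s_i>0$. Let $a_i\in M(\nu_i)$, $\Delta_i(k):=d_{\nu_i}(a_i,a_i+k)$, and
\[
N(k):=\inf\Big\{\sum_i\Delta_i(k_i)\ :\ k_i\in\Z^d,\ \sum_ik_i=k\Big\}.
\]
Then $N(-k)=N(k)$ for every $k\in\Z^d$.
\end{prop}

\begin{proof}
The function $N$ is subadditive. Fix $k$ and $r>0$. Let $\mathcal P$ be the finite
set of the $z\in\Z^d$ with $|z|\le\sum_iC(\nu_i,r)$. For each $z\in\mathcal P$ choose
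$q_i(z)\in\Z^d$ with
\[
\sum_iq_i(z)=k+z,\qquad\sum_i\Delta_i(q_i(z))\le N(k+z)+r .
\]
Apply Lemma \ref{subtract} to each $\nu_i$, with
$\mathcal Q=\{q_i(z):z\in\mathcal P\}$ and $T=s_iT'$, where $T'$ is large. We obtain
vectors $k_i$. Since $\sum_is_i\rho(\nu_i)=0$, their sum $z$ belongs to $\mathcal P$,
and $N(z)\le mr$. For this $z$ we have $\sum_i(k_i-q_i(z))=-k$. Therefore
\[
N(-k)\le\sum_i\Delta_i(k_i-q_i(z))\le N(k+z)+(2m+1)r\le N(k)+(3m+1)r .
\]
Let $r\to0$, and then exchange $k$ and $-k$.
\end{proof}

\subsection{Conditions at infinity}
Consider a finite sequence $(\nu_i,s_i)_{i=1}^m$, with $m\ge2$, $\nu_i\in\cM$ ergodic
and $s_i>0$. Put $\tau_0=0$, $Y_0=0$, and
\[
\tau_i:=\sum_{j\le i}s_j,\qquad Y_i:=\sum_{j\le i}s_j\rho(\nu_j).
\]
Suppose that $Y_1\ne0$ and that the sides $[Y_{i-1},Y_i]$ with $1<i<m$ avoid the
origin. We call the sequence a \emph{closed itinerary} if $Y_m=0$, and an \emph{open
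itinerary} if the last side also avoids the origin. For $a_i\in M(\nu_i)$, its cost
is
\[
\mathcal C(a_1,\dots,a_m):=\sum_{i=1}^{m-1}\e^{-\tau_i}\sigma(a_i,a_{i+1})
-\sum_{i=1}^m\big(\e^{-\tau_{i-1}}-\e^{-\tau_i}\big)\bar w(\nu_i).
\]

\begin{definition}\label{def:inf}
We consider the following conditions on a bounded function $v$.
\begin{itemize}
\item[(R)] For every static $\nu\in\cM$ with $\rho(\nu)=0$,
\[
\limsup_{a\in M(\nu),\ |a|\to\infty}\hat v(a)\le-\bar w(\nu).
\]
\item[(T)] For every itinerary and all unit vectors $\nn,\nn'$ with
$\nn\cdot\rho(\nu_1)\ge0\ge\nn'\cdot\rho(\nu_m)$,
\begin{align*}
\limsup_{\nn\cdot a_1\to+\infty,\ \nn'\cdot a_m\to+\infty}
\big[\hat v(a_1)-\mathcal C(a_1,\dots,a_m)-\e^{-\tau_m}\hat v(a_m)\big]&\le0
&&\text{if it is closed},\\
\limsup_{\nn\cdot a_1\to+\infty}
\big[\hat v(a_1)-\mathcal C(a_1,\dots,a_m)-\e^{-\tau_m}\Lambda\big]&\le0
&&\text{if it is open}.
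\end{align*}
Here each $a_i$ ranges over $M(\nu_i)$, with no other restriction.
\end{itemize}
\end{definition}

The constant $\Lambda$ comes from Proposition \ref{bounds}. Everything below remains
true if it is replaced by any larger constant.

\begin{prop}\label{upper}
Every cluster point $u$ of $(u^\lambda)$ as $\lambda\to0^+$ satisfies {\rm(R)} and
{\rm(T)}.
\end{prop}

\begin{proof}
The symbols $O(1)$ and $o(1)$ refer to $\lambda\to0$ with all other data fixed.

\smallskip\noindent{\bf Step 1: legs.}
Let $\nu$ be static, $a\in M(\nu)$, $s,r>0$, $J$ a positive integer, and $\nn$ a unit
vector. Write $\rho=\rho(\nu)$ and $C=C(\nu,r)$. Let $\eta$ and $k$ be given by Lemma
\ref{loop} with $T=s/(J\lambda)$ and $F(\omega)=w(\omega(0))$. We call \emph{leg} the
concatenation $\Gamma$ of $\eta,\eta+k,\dots,\eta+(J-1)k$, started at time $0$. It has
the following properties.
\begin{itemize}
\item[(L1)] Its duration is $s/\lambda+O(1)$, its excess is at most $Jr$, and
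$|Jk-s\rho/\lambda|\le JC$. It stays within $\kappa s/(J\lambda)+JC$ of the segment
$[a,a+s\rho/\lambda]$.
\item[(L2)] $\big|\int\lambda\e^{-\lambda t}w(\Gamma)\,dt-(1-\e^{-s})\bar w(\nu)\big|
\le2\|w\|s^2/J+o(1)$.
\item[(L3)] If $\nn\cdot\rho\ge0$, then $\nn\cdot(\Gamma-\Gamma^-)\ge-2JC$. If
$\nn\cdot\rho\le0$, then $\nn\cdot(\Gamma-\Gamma^+)\ge-2JC$.
\end{itemize}
Property (L1) is immediate from Lemma \ref{loop}. For (L2), freeze the exponential
on each copy of $\eta$ and use (i). For (L3), combine (iii) with
$|\nn\cdot k-T\nn\cdot\rho|\le C$.

\smallskip\noindent{\bf Step 2: condition (R).}
Let $\rho=0$ and $|a|\ge R_0+2JC$, and take $\nn=a/|a|$. By (L3), the leg avoids
$B_{R_0}$. So \eqref{dpp2} gives
\[
\hat u(a)\le Jr-(1-\e^{-s})\bar w(\nu)+2\|w\|s^2/J+\Lambda\e^{-s}.
\]
Choosing $s$ large, then $J$ large, then $r$ small, we obtain (R).

\smallskip\noindent{\bf Step 3: condition (T).}
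Fix a closed itinerary, the vectors $\nn,\nn'$, and $\eps>0$. Choose $J$ so that
$2\|w\|\sum_is_i^2/J\le\eps$, and so that $\kappa s_i/J$ is less than the distance
from $0$ to $[Y_{i-1},Y_i]$ for $1<i<m$. Set $r:=\eps/(mJ)$ and
$C:=\max_iC(\nu_i,r)$. These constants do not depend on the points $a_i$. Now fix
$a_i\in M(\nu_i)$ with
\[
\nn\cdot a_1\ge R_0+2JC,\qquad\nn'\cdot a_m\ge R_0+2JC .
\]
Let $\Gamma_i$ be a leg for $(\nu_i,a_i,s_i)$, with direction $\nn$ for $i=1$ and
$\nn'$ for $i=m$. Its displacement is $Jk_i$, with $\Delta_i(k_i)\le r$. Let
$\zeta_i$ be a fixed curve from $a_i$ to $a_{i+1}$ with excess at most
$\sigma(a_i,a_{i+1})+\eps/m$.

The error $k:=J\sum_ik_i$ satisfies $|k|\le mJC$ and $N(k)\le mJr=\eps$. By
Proposition \ref{sym}, $N(-k)\le\eps$. Hence there are curves $\eta_i'$ from $a_i$ to
$a_i+k_i'$, with $k_i'\in\Z^d$ and $\sum_ik_i'=-k$, whose total excess is at most
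$2C_1\eps$. As $\lambda$ varies, $k$ takes finitely many values, so the $\eta_i'$ can be
drawn from a fixed finite list. Let $\gamma$ be the concatenation, starting at $a_1$,
of integer translates of
\[
\Gamma_1,\ \eta_1',\quad\zeta_1,\ \eta_2',\ \Gamma_2,\quad\zeta_2,\ \eta_3',\ \Gamma_3,
\quad\dots,\quad\zeta_{m-1},\ \eta_m',\ \Gamma_m .
\]
It ends exactly at $a_m$.

The curve $\gamma$ avoids $B_{R_0}$ for $\lambda$ small. For the first and last legs
this follows from (L3). For the other legs it follows from (L1) and the choice of
$J$, since the $i$-th leg starts at $Y_{i-1}/\lambda+O(1)$. Each of the remaining
curves lies within $O(1)$ of one of the points $Y_i/\lambda$ with $1\le i<m$, and these
$Y_i$ are nonzero.

The $i$-th leg starts at time $\tau_{i-1}/\lambda+O(1)$, and $\zeta_i$ is run at time
$\tau_i/\lambda+O(1)$. So \eqref{dpp2}, (L1) and (L2) give
\[
\hat u^\lambda(a_1)\le\mathcal C(a_1,\dots,a_m)+\e^{-\tau_m}\hat u^\lambda(a_m)
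+(3+2C_1)\eps+o(1).
\]
Passing to the limit along the sequence defining $u$ proves (T) for closed
itineraries. For an open one, include $i=m$ in the choice of $J$, omit the curves
$\eta_i'$ and the condition on $a_m$, and bound $\hat u^\lambda(\gamma^+)$ by
$\Lambda$.
\end{proof}

\subsection{Asymptotic convergence}
In this subsection, $v$ is an element of $\sol$ satisfying (R) and (T), and
$\Lambda':=\Lambda+\|\hat v\|$. For a curve $\gamma$ defined on $[0,T]$, put
\[
D_\lambda(\gamma):=\int_0^T\e^{-\lambda t}\big(d\delta_v-\lambda v(\gamma)\,dt\big).
\]

\begin{prop}\label{far}
Let $\xi_n:[0,T_n]\to\R^d$ be $\kappa$-Lipschitz curves such that
\[
T_n\to\infty,\qquad\min|\xi_n|\to\infty,\qquad\xi_n^-/T_n\to0,\qquad
\sup_n\delta_v(\xi_n;[0,T_n])<\infty .
\]
If $\lambda_nT_n\to b\in(0,\infty)$, then
$\liminf_nD_{\lambda_n}(\xi_n)\ge-\Lambda'\e^{-b}$. If moreover $\xi_n^+/T_n\to0$, then
$\liminf_nD_{\lambda_n}(\xi_n)\ge0$.
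\end{prop}

\begin{proof}
Replacing $\lambda_n$ by $b/T_n$ changes $D_{\lambda_n}(\xi_n)$ by $o(1)$, so we assume
$\lambda_nT_n=b$. We pass to a subsequence realizing the lower limit, and to further
subsequences when needed.

\smallskip\noindent{\bf Step 1: limit objects.}
For $t\in[0,b]$ set
\[
y_n(t):=\xi_n(t/\lambda_n),\qquad\cE_n(t):=E(\xi_n;[0,t/\lambda_n]),\qquad
\Phi_n:=\cE_n+\hat v(y_n).
\]
For $n$ large, $\ell_G=\ell_H$ along $\xi_n$, so
$\Phi_n(t)-\Phi_n(0)=\delta_v(\xi_n;[0,t/\lambda_n])$. Thus $\cE_n$ and $\Phi_n$ are
nondecreasing and uniformly bounded. By Helly's theorem, we may assume that they
converge pointwise to $\cE$ and $\Phi$. Put $\psi:=\Phi-\cE=\lim_n\hat v(y_n)$. We may
also assume that $\lambda_ny_n$ converges uniformly to a $\kappa$-Lipschitz curve $X$,
with $X(0)=0$. If $\xi_n^+/T_n\to0$, then $X(b)=0$.

Extend $\xi_n$ to $\R$ by constants and regard it as an element of $\Omega$. Let
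$\Pi_n$ be the image of the Lebesgue measure on $[0,b]$ under
$t\mapsto(t,\theta_{t/\lambda_n}\xi_n)$. We may assume that $\Pi_n$ converges weakly to
$\Pi=dt\otimes\mu_t$. A shift by $s$ in $\Omega$ amounts to a shift by $\lambda_ns$ in
$t$, so $\mu_t$ is invariant for a.e. $t$. Since
\[
\int E(\omega;[0,1])\,d\Pi_n\le\lambda_nE(\xi_n;[0,T_n+1])\to0,
\]
lower semicontinuity and invariance give $\mu_t\in\cM$ for a.e. $t$. Testing against
$\varphi(t)(\omega(1)-\omega(0))$ and $\varphi(t)w(\omega(0))$, we find that
\[
X'(t)=\rho(\mu_t)\ \text{ a.e.},\qquad
w(y_n)\overset{*}{\rightharpoonup}g,\quad\text{where }g(t):=\bar w(\mu_t).
\]
An integration by parts now gives
\begin{equation}\label{Q}
\lim_nD_{\lambda_n}(\xi_n)=Q(b)-Q(0),\qquad
Q(t):=\e^{-t}\Phi(t)+\int_0^t\e^{-s}(\cE-g)\,ds .
\end{equation}

Call $t\in(0,b)$ \emph{good} if the following hold: $\mu_t\in\cM$; $X'(t)=\rho(\mu_t)$;
$\cE$ and $\Phi$ are continuous at $t$; and $t$ is a density point of
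$\{s:\mu_s(U)>0\}$ for every $U$ in a fixed countable base of $\Omega$ with
$\mu_t(U)>0$. Almost every $t$ is good. Let $t$ be good and $\omega\in\supp\mu_t$. For
every neighborhood $U$ of $\omega$ and every $h>0$, the measure $\Pi$ charges both
$(t-h,t)\times U$ and $(t,t+h)\times U$, hence so does $\Pi_n$ for $n$ large. So there
are times $t^n\to t$, on whichever side of $t$ we prefer, and points
$a^n\in\omega(0)+\Z^d$, such that
\begin{equation}\label{visit}
|a^n-y_n(t^n)|\to0,\qquad\cE_n(t^n)\to\cE(t),\qquad\hat v(a^n)\to\psi(t),\qquad
\lambda_na^n\to X(t).
\end{equation}
The second and third limits use monotonicity and the continuity of $\cE$ and $\Phi$
at $t$.

\smallskip\noindent{\bf Step 2: the set $\{X=0\}$.}
Let $t$ be good. Apply \eqref{visit} to one curve of $\supp\mu_t$ with times before
$t$, and to another with times after $t$. The excess of $\xi_n$ between the two
visits tends to $0$, so $\mu_t$ is static. For a.e. $t$ with $X(t)=0$ we have
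$\rho(\mu_t)=X'(t)=0$. Since $|a^n|\to\infty$, condition (R) yields
\begin{equation}\label{zero}
\psi+g\le0\qquad\text{a.e. on }\{X=0\}.
\end{equation}

\smallskip\noindent{\bf Step 3: from a component of $\{X\ne0\}$ to an itinerary.}
Let $\alpha<\beta$ be the endpoints of such a component. Then $X(\alpha)=0$, and we
first assume that $X(\beta)=0$ too. The set $\mathcal G$ of the pairs $(t,\omega)$ such
that $t$ is good, $\omega\in\supp\mu_t$ and $\nu_\omega$ is defined has full
$\Pi$-measure. For good $t$,
\[
X'(t)=\int\rho(\nu_\omega)\,d\mu_t(\omega),\qquad
g(t)=\int\bar w(\nu_\omega)\,d\mu_t(\omega).
\]
Fix a small $\eps>0$ and put $\alpha'=\alpha+\eps$, $\beta'=\beta-\eps$. Divide
$(\alpha,\beta)$ into open \emph{cells}: the first cell $(\alpha,\alpha')$, the last
cell $(\beta',\beta)$, and finitely many middle cells, of length less than $\eps$ and
less than $\kappa^{-1}\min_{[\alpha',\beta']}|X|$. In each cell we select finitely many
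$(t_i,\omega_i)\in\mathcal G$, with $t_i$ in the cell, and weights $s_i>0$. We write
$\nu_i=\nu_{\omega_i}$, $\rho_i=\rho(\nu_i)$ and $\bar w_i=\bar w(\nu_i)$.

In a middle cell $I$, Carath\'eodory's theorem gives a selection with
\begin{equation}\label{middle}
\sum s_i=|I|,\qquad\sum s_i\rho_i=\int_IX'\,dt,\qquad
\sum s_i(\cE(t_i)-\bar w_i)=\int_I(\cE-g)\,dt .
\end{equation}

In the first cell we discard the velocities that point straight at the origin. Let
$\mathcal O_t:=\{\omega:\rho(\nu_\omega)\notin(-\infty,0]\,X(t)\}$. Then
\[
X'(t)=\int_{\mathcal O_t}\rho(\nu_\omega)\,d\mu_t-\phi(t)X(t),\qquad
\text{with }0\le\phi\le\kappa/|X| .
\]
Solve this linear equation on $[\alpha'',\alpha']$ and let $\alpha''\downarrow\alpha$.
Since $X(\alpha)=0$,
\[
X(\alpha')=\int_\alpha^{\alpha'}\e^{-\int_t^{\alpha'}\phi}
\int_{\mathcal O_t}\rho(\nu_\omega)\,d\mu_t\,dt .
\]
The right-hand side is an integral against a positive measure of mass at most
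$\eps$. Hence there is a selection with
\[
\omega_i\in\mathcal O_{t_i},\qquad\sum s_i\rho_i=X(\alpha'),\qquad\sum s_i\le\eps .
\]
We may assume that these $\rho_i$ are linearly independent. Indeed, given a
nontrivial relation $\sum c_i\rho_i=0$ with $\sum c_i\ge0$, we can subtract a positive
multiple of $(c_i)$ from $(s_i)$ until one weight vanishes.

In the last cell, the same argument with time reversed gives linearly independent
$\rho_i$ with
\[
\rho_i\notin[0,+\infty)\,X(t_i),\qquad\sum s_i\rho_i=-X(\beta'),\qquad\sum s_i\le\eps .
\]

For each selected pair, take $t_i^n$ and $a_i^n\in M(\nu_i)$ as in \eqref{visit}. Along
a subsequence, we can label all the pairs by $i=1,\dots,m$ so that
$t_1^n\le\dots\le t_m^n$ for all $n$. This labelling respects the order of the cells.

We claim that $(\nu_i,s_i)_{i=1}^m$ is a closed itinerary. At the end of each cell, the
polygon $Y_0Y_1\dots Y_m$ is at the same point as $X$. In the first and last cells,
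linear independence shows that it meets the origin only at $Y_0$ and $Y_m$. In a
middle cell $I$, it starts from a point of $X([\alpha',\beta'])$ and has length at most
$\kappa|I|<\min_{[\alpha',\beta']}|X|$. This proves the claim.

The vectors
\[
\frac{X(t_1)}{|X(t_1)|}+\frac{\rho_1}{|\rho_1|},\qquad
\frac{X(t_m)}{|X(t_m)|}-\frac{\rho_m}{|\rho_m|}
\]
are nonzero by construction. Let $\nn$ and $\nn'$ be their directions. Then
$\nn\cdot\rho_1>0>\nn'\cdot\rho_m$, $\nn\cdot X(t_1)>0$ and $\nn'\cdot X(t_m)>0$. By
\eqref{visit}, $\nn\cdot a_1^n\to+\infty$ and $\nn'\cdot a_m^n\to+\infty$.

\smallskip\noindent{\bf Step 4: the inequality on a component.}
Using $\xi_n$ as a competitor, we have
$\sigma(a_i^n,a_{i+1}^n)\le\cE(t_{i+1})-\cE(t_i)+o(1)$. So (T) gives
\[
\psi(t_1)\le\sum_{i<m}\e^{-\tau_i}\big(\cE(t_{i+1})-\cE(t_i)\big)
-\sum_{i\le m}\big(\e^{-\tau_{i-1}}-\e^{-\tau_i}\big)\bar w_i+\e^{-\tau_m}\psi(t_m).
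\]
After a summation by parts, this reads
\begin{equation}\label{abel}
\Phi(t_1)\le\sum_{i\le m}\big(\e^{-\tau_{i-1}}-\e^{-\tau_i}\big)\big(\cE(t_i)-\bar w_i\big)
+\e^{-\tau_m}\Phi(t_m).
\end{equation}
We have $\Phi(\alpha)\le\Phi(t_1)$, $\Phi(t_m)\le\Phi(\beta)$ and
$|\tau_m-(\beta-\alpha)|\le2\eps$. If $i$ belongs to a middle cell $I$, then
$\e^{-\tau_{i-1}}-\e^{-\tau_i}=s_i(\e^{-(t-\alpha)}+O(\eps))$ for all $t\in I$. The first
and last cells contribute $O(\eps)$. By \eqref{middle}, the sum in \eqref{abel} equals
$\int_\alpha^\beta\e^{-(t-\alpha)}(\cE-g)\,dt+O(\eps)$. Letting $\eps\to0$, we obtain
\begin{equation}\label{comp}
Q(\beta)-Q(\alpha)\ge0 .
\end{equation}

If $X(\beta)\ne0$, then $\beta=b$. We repeat the construction with $\beta'=b$ and no last
cell, which produces an open itinerary. In the inequality given by (T), $\psi(t_m)$ is
replaced by $\Lambda\le\psi(t_m)+\Lambda'$. So \eqref{comp} holds with
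$-\Lambda'\e^{-b}$ in place of $0$.

\smallskip\noindent{\bf Step 5: conclusion.}
The function $P(t):=\e^{-t}\Phi(t)+\int_0^t\e^{-s}\Phi\,ds$ is nondecreasing, because
$\Phi$ is, and $P(t)-Q(t)=\int_0^t\e^{-s}(\psi+g)\,ds$. Thus \eqref{comp} says that
\[
\int_\alpha^\beta\e^{-s}(\psi+g)\,ds\le P(\beta)-P(\alpha).
\]
If $X(b)=0$, we sum over the components of $\{X\ne0\}$ and use \eqref{zero}. This gives
$\int_0^b\e^{-s}(\psi+g)\,ds\le P(b)-P(0)$, that is, $Q(b)-Q(0)\ge0$. If $X(b)\neq0$, one
component produces the additional term $-\Lambda'\e^{-b}$. We conclude by \eqref{Q}.
\end{proof}

\begin{theorem}\label{thmII}
If $c=c(H)$, then $u^\lambda$ converges locally uniformly to the largest element of
$\sol$ satisfying {\rm(R)} and {\rm(T)}.
\end{theorem}

\begin{proof}
By Proposition \ref{bounds}, Lemma \ref{clusterM} and Proposition \ref{upper}, every
cluster point belongs to $\sol$ and satisfies (R) and (T). It is therefore enough to
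prove that $\liminf_{\lambda\to0^+}u^\lambda(x)\ge v(x)$ for every such $v$ and every $x$.

We use the notation of Section \ref{s:dm} and fix $B>0$. For an interval $I$, let
$\gamma_n^I$ be the restriction of $\gamma_n$ to $\overline I$, reparametrized to start at
time $0$. Then $W_n(I)=\e^{-\lambda_n\inf I}D_{\lambda_n}(\gamma_n^I)$. We claim that there
are $\eps_n\to0^+$ such that
\begin{equation}\label{claim}
D_{\lambda_n}(\gamma_n^I)\ge-\eps_n\lambda_n|I|
\qquad\text{for every long excursion }I\subset[0,B/\lambda_n].
\end{equation}

It suffices to consider, along a subsequence, such excursions $I_n$ with
$b_n:=\lambda_n|I_n|\to b\in[0,B]$, and to show that
$\liminf_nD_{\lambda_n}(\xi_n)/b_n\ge0$, where $\xi_n:=\gamma_n^{I_n}$. For $n$ large,
$|\xi_n|\ge\sqrt{r_n}$ with equality at both endpoints, and
$|I_n|\ge(r_n-\sqrt{r_n})/\kappa$. By \eqref{defbound}, the curves $\xi_n$ satisfy all the
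hypotheses of Proposition \ref{far}, including $\xi_n^+/T_n\to0$. This settles the case
$b>0$.

If $b=0$, fix $b'>0$ and apply Proposition \ref{far} with the discount factors
$b'/|I_n|$. Denoting by $\bar v_n$ the mean of $v(\gamma_n)$ over $I_n$, we get
\[
\delta_n(I_n)-b'\bar v_n+(b')^2\|v\|\ge D_{b'/|I_n|}(\xi_n)\ge-o(1).
\]
Consequently,
\begin{align*}
D_{\lambda_n}(\xi_n)&\ge\e^{-b_n}\delta_n(I_n)-b_n\bar v_n-b_n^2\|v\|\\
&\ge\big(\e^{-b_n}-b_n/b'\big)\delta_n(I_n)-b_n\big(b'\|v\|+o(1)\big).
\end{align*}
The first term is nonnegative for $n$ large, and $b'$ is arbitrary. This proves
\eqref{claim}.

By \eqref{claim}, the long excursions contained in $[0,B/\lambda_n]$ contribute at least
$-\eps_nB$ to $W_n(O_n\cap[0,B/\lambda_n])$. What remains is at most one interval $I_n$,
ending at $B/\lambda_n$. Along a subsequence, let $\lambda_n|I_n|\to b$. If $b=0$, then
$W_n(I_n)\ge-o(1)$. If $b>0$, the first assertion of Proposition \ref{far} applies, since
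$\lambda_nr_n\to0$. It gives
\[
\liminf_nW_n(I_n)\ge-\e^{-(B-b)}\Lambda'\e^{-b}=-\Lambda'\e^{-B}.
\]
Proposition \ref{reduce} now yields
$\liminf_{\lambda\to0^+}u^\lambda(x)\ge v(x)-(\Lambda'+\|v\|)\e^{-B}$, and we let
$B\to\infty$.
\end{proof}

Theorems \ref{T1} and \ref{T2} follow from Theorems \ref{thmI} and \ref{thmII} and from
the stability of viscosity solutions.

\appendix
\section{Two examples}

\subsection{Optimal curves that come back}
Let $d=2$, $0<A\le1/5$ and $0<f<2A$. Set
\[
\bb(x):=(\cos2\pi x_2,\sin2\pi x_2),\qquad w(x):=-f\cos^2(\pi x_2),
\]
\[
H(x,p):=\tfrac12|p-Dw|^2-\bb\cdot(p-Dw),\qquad
V(x):=\big(\phi(x_1)+\tfrac12\phi(x_1)^2\big)\chi(x_2).
\]
Here $\phi\in C_c^\infty((-1,0))$ is nonnegative with $\int\phi=A$, and
$\chi\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. For $G=H-V$ we have $c(G)=c(H)=0$
and
\[
\hat u^\lambda(0)=\min_{\gamma(0)=0}\int_0^\infty\e^{-\lambda t}
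\Big(\tfrac12|\dot\gamma-\bb(\gamma)|^2+V(\gamma)+\lambda f\cos^2(\pi\gamma_2)\Big)dt .
\]
We show that
\begin{equation}\label{value}
\hat u^0_G(0)=\min_{\tau\ge0}\big[f(1-\e^{-\tau})+A\e^{-2\tau}\big]=f-\frac{f^2}{4A},
\qquad\text{that is,}\qquad u^0_G(0)=-\frac{f^2}{4A}.
\end{equation}
For $|x_2|\le1$,
\begin{equation}\label{wall}
\tfrac12|q-\bb|^2+V\ge-\phi(x_1)q_1,
\end{equation}
with equality if $x_2=1/2$ and $q=(-1-\phi(x_1),0)$.

For the upper bound, follow $\bb$ along the line $x_2=0$ for a time $\tau/\lambda$. Pass to
the line $x_2=1/2$ along an orbit of $\bb$ completed by two short segments; this takes
bounded time and has arbitrarily small excess. Then follow that line to the left with
speed $1+\phi$.

For the lower bound, let $\gamma$ be optimal. Let $t_1$ be the first time at which
$|\gamma_2|=1/4$. Let $t_2$ be the first time $t$ at which either $\gamma_1=-1$, or $t>t_1$
and $|\gamma_2|\in\{1/8,7/8\}$. If $t_2<\infty$, then
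\[
\int_0^{t_2}\big(\tfrac12|\dot\gamma-\bb|^2+V\big)dt\ge A .
\]
In the first alternative this follows from \eqref{wall}. In the second, the inequality
$\frac12|q-\bb|^2\ge-2q_2\sin2\pi x_2$ gives the larger bound $1/(\pi\sqrt2)$.

On $[0,B/\lambda]$ the integral of $|\dot\gamma-\bb|^2$ is bounded. So the integral of
$|\dot\gamma-\bb|$ is $o(1/\lambda)$. Differentiating $\cos2\pi\gamma_2$, we see that the
same is true for $\sin^2(2\pi\gamma_2)$. Along a subsequence, let
$\lambda\min\{t_1,t_2\}\to\tau$ and $\lambda t_2\to\tau'$ in $[0,+\infty]$. Then
$\lambda\gamma_1(\cdot/\lambda)$ converges on $[0,\tau')$ to a nonnegative function which
starts at $0$, has slope $1$ on $(0,\tau)$, and has slope $-1$ on $(\tau,\tau')$. Hence
$\tau'\le2\tau$, and the cost is at least $f(1-\e^{-\tau})+A\e^{-2\tau}-o(1)$. This proves
\eqref{value}.

Equality forces $\tau=\log(2A/f)>0$, $\tau'=2\tau$, and the first alternative at time
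$t_2$. Thus the optimal curves move away to a distance of order $1/\lambda$ and then
return to cross the support of $V$.

\subsection{Compact support cannot be relaxed to decay}
Let $H(x,p)=\frac12|p|^2-U(x)$ with $U(x)=\sum_{j}\sin^2(\pi x_j)$. Let $V$ be any
positive continuous function vanishing at infinity, and $G=H-V$. Constants are
subsolutions at level $0$ and $\sup_x\min_pG=0$, so $c(G)=0$. Fix a positive integer $n$.
A curve from the origin that stays in $[-n,n]^d$ up to time $1/\lambda$ has discounted
cost at least $(1-\e^{-1})\lambda^{-1}\min_{[-n,n]^d}V$. A curve that leaves this cube
earlier has discounted cost at least
$\e^{-1}n\int_0^1\sqrt2\sin(\pi s)\,ds$. Letting $\lambda\to0$ and then $n\to\infty$, we
conclude that $u^\lambda_G(0)\to+\infty$.

\end{document}
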